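\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Sharp Exponential Convergence of the Eigenstate Quantum Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenstate quantum bootstrap converges exponentially for every polynomial potential with positive definite leading form, in any dimension. At level $K$, each feasible energy lies within $e^{-cK}$ of an eigenvalue, and the feasible moments of fixed degree lie within $e^{-cK}$ of those of a state on that eigenspace. This order is sharp. For every anharmonic polynomial potential in one dimension and at every eigenvalue, the two bounds on some position moment stay at least $e^{-CK}$ from its physical value. We also prove convergence at a rate $e^{-cK^\kappa}$, $\kappa>0$, assuming only that $(1+|q|^2)^N(V-v)$ is a sum of squares for some $N$ and $v$. No confinement or derivative bound is needed. This covers all bounded-below polynomials in two variables and all sums of squares, including Yang--Mills potentials with flat valleys. With one added localizing matrix, the result holds for every polynomial potential that is bounded below.
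\end{abstract}

\maketitle

\section{Introduction}

The quantum-mechanical bootstrap bounds energies and expectation values by imposing positivity and eigenstate identities on finitely many moments \cite{Handy,Han}. In one-dimensional computations the allowed regions shrink exponentially with the truncation order \cite{BH1,BH2}, and the conditioning of Hankel matrices offers a heuristic explanation \cite{Goldilocks}. Superpolynomial convergence has been proved for the simpler problem of moments of $e^{-V}$, under restrictions on the couplings \cite{BGM}. Rates are also known for the Pauli algebra \cite{Almasi,Klep}. Its generators are bounded, as the general theory of noncommutative optimization requires \cite{Pironio}, whereas position and momentum are not.

For Schr\"odinger operators, Keren conjectured that the eigenstate relations bound the momentum moments uniformly \cite{Keren}, and Keren and Zhou found spurious feasible points at level three \cite{KZ}. The closest earlier work is that of Zhou and Keren \cite{ZK}. They prove convergence under three sum-of-squares conditions: a lower bound for $V$, a confinement bound, and a domination of the even derivatives of $V$ by $V$. Their argument uses compactness and gives no rate. They also show that a quasi-exactly solvable sextic oscillator is nonexact at every finite order, at three known eigenvalues. They leave open both weaker hypotheses and quantitative estimates. We address both questions.

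Our lower bound concerns one dimension. For every potential of degree at least four and every eigenvalue, a fixed position moment has gaps of at least $e^{-CK}$ on both sides. As in Ref.~\cite{ZK}, we deform the physical moments by a formal solution of the eigenstate identities. The new step is to estimate the admissible size of the deformation without knowing the eigenfunction, using its asymptotics in the complex plane.

Our main result, Theorem~\ref{thm:main}, is an upper bound in every dimension. It drops the second and third hypotheses of Ref.~\cite{ZK}, weakens the first, and gives the rate $e^{-cK^\kappa}$. When the leading form of $V$ is positive definite, no further hypothesis is needed and $\kappa=1$. Position moments are controlled by an algebraic version of Kohn's commutator argument \cite{Kohn,HN}. A density operator is then built directly from a feasible point of finite order. This last step is a truncated and quantitative form of the characteristic-function reconstruction of Navascu\'es et al.\ \cite{Nav}.

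Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} proves the convergence theorem and combines the two estimates. Section~\ref{sec:disc} lists what remains open.

\section{Exponential nonexactness in one dimension}\label{sec:lower}

\subsection{The eigenstate hierarchy}

Let $\mathcal A_d$ be the Weyl $*$-algebra with Hermitian generators $q_j,p_j$, $1\le j\le d$, and $[q_j,p_k]=\ii\delta_{jk}$. Write $\mathcal A_{d,\le n}$ for its elements of degree at most $n$. Throughout,
\[
H=\tfrac12|p|^2+V(q),
\]
where $V$ is a real polynomial of degree $2r\ge2$ that is bounded below. Such an operator is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$ \cite[Theorem~X.28]{RS}. We use the hierarchy of Ref.~\cite{ZK}. For $K\ge r$, the set $\mathcal F_K(E)$ consists of the Hermitian linear functionals on $\mathcal A_{d,\le2K}$ with $L(1)=1$ and
\begin{equation}\label{eq:hier}
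\begin{aligned}
L(A^\dagger A)&\ge0 &&(\deg A\le K),\\
L(O(H-E))&=0 &&(\deg O\le2K-2r),\\
L([H,O])&=0 &&(\deg[H,O]\le2K).
\end{aligned}
\end{equation}
The letters $C,c$ denote positive constants that may change from line to line. They may depend on $V$, on a bound for $|E|$ and on other data declared fixed, but not on $K$, $L$ or a running index.

\subsection{Formal moment functionals}

For the rest of this section let $d=1$ and $r\ge2$. Fix an eigenvalue $E$ with real normalized eigenfunction $\psi$, and put $\partial=\ii p$ and $U=2(V-E)$. Then $\psi''=U\psi$. The function $\psi$ is Schwartz on $\mathbb R$ and entire, and Gronwall's inequality along rays gives
\begin{equation}\label{eq:order}
|\psi(z)|+|\psi'(z)|\le Ce^{C|z|^{r+1}}.
\end{equation}
Let $\mathcal J=\{A\in\mathcal A_1:A\psi=0\}$. This left ideal contains $\mathcal A_1(H-E)$. A \emph{formal functional} is a Hermitian functional on $\mathcal A_1$ that vanishes on $\mathcal J+\mathcal J^\dagger$.

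Modulo $\mathcal A_1(H-E)$, every $A$ has a unique representative $P+Q\partial$ with polynomials $P,Q$. Giving $q$ weight $1$ and $\partial$ weight $r$ shows that $\deg P,\deg Q\le r\deg A$. For a polynomial $f$,
\[
(\partial^2-U)f\equiv f''+2f'\partial,\qquad
(\partial^2-U)f\partial\equiv f''\partial+2Uf'+U'f .
\]
A functional on $\mathcal A_1/\mathcal A_1(H-E)$ therefore vanishes on $(H-E)\mathcal A_1$ exactly when
\begin{equation}\label{eq:rec}
\Lambda(f\partial)=-\tfrac12\Lambda(f'),\qquad \Lambda(f'''-4Uf'-2U'f)=0
\end{equation}
for all $f$. The map $f\mapsto f'''-4Uf'-2U'f$ raises degrees by exactly $2r-1$. Thus the values $\Lambda(q^j)$, $0\le j\le2r-2$, are free parameters for \eqref{eq:rec} and determine $\Lambda$.

For $f=\sum f_jz^j$ write $|f|_T=\sum|f_j|T^j$, and set $R=K^{1/(r+1)}$.

\begin{lemma}[Growth of formal moments]\label{lem:formal}
Fix a formal functional $\Lambda$ and a constant $C_0$. If $\deg P,\deg Q\le C_0K$, then
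\[
\bigl|\Lambda\bigl((P+Q\partial)^\dagger(P+Q\partial)\bigr)\bigr|\le e^{CK}(|P|_R+|Q|_R)^2 .
\]
\end{lemma}

\begin{proof}
Put $m_j=\Lambda(q^j)$, with $m_j=0$ for $j<0$. Taking $f=q^j$ in \eqref{eq:rec} gives
\[
|m_{j+2r-1}|\le C\Bigl(j^2|m_{j-3}|+\max_{i<j+2r-1}|m_i|\Bigr).
\]
For $j\le2C_0K+2r$ we have $j^2\le CR^{2r+2}$, so induction yields $|m_j|\le C(CR)^j$ in this range. By \eqref{eq:rec}, the quantity to be bounded is the value of $\Lambda$ on
\[
\bar PP-\tfrac12(\bar PQ+\bar QP)'+\tfrac12(\bar QQ)''-U\bar QQ .
\]
The norm $|\cdot|_R$ of this polynomial is at most $CK^2(|P|_R+|Q|_R)^2$.
\end{proof}

\subsection{A lower bound for the physical Gram form}

We use two classical estimates. First, on a fixed disc or segment, the $L^2$ norm of a polynomial $f$ of degree $m$ is at least $C^{-m-1}|f|_1$. Second, let $\Delta$ be a closed disc or segment in an open disc $\mathbb D$, and let $\Delta'\subset\mathbb D$ be compact. The two-constants theorem \cite{Ransford} gives $\omega\in(0,1)$ such that every holomorphic $F$ satisfies
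\begin{equation}\label{eq:two}
\sup_{\Delta'}|F|\le\bigl(\sup_\Delta|F|\bigr)^\omega\bigl(\sup_{\mathbb D}|F|\bigr)^{1-\omega}.
\end{equation}

We also need the subdominant solutions of $y''=Uy$ \cite[Chap.~2]{Sibuya}. Let $u>0$ be the leading coefficient of $U$. For each integer $j$ there is a solution $y_j$ such that, as $z\to\infty$ uniformly in $|\arg z-j\pi/(r+1)|\le\pi/(r+1)$,
\begin{equation}\label{eq:sib}
\frac{y_j'}{y_j}=\pm\sqrt u\,z^r(1+o(1)),\qquad
\log|y_j|=\pm\frac{\sqrt u}{r+1}\operatorname{Re}z^{r+1}+o(|z|^{r+1}),
\end{equation}
with sign $(-1)^{j+1}$.

\begin{lemma}[Small representatives]\label{lem:rep}
Every $A\in\mathcal A_{1,\le K}$ is congruent modulo $\mathcal J$ to some $P+Q\partial$ with $\deg P,\deg Q\le CK$ and
\[
|P|_R+|Q|_R\le e^{CK}\|A\psi\|_2 .
\]
If $\psi$ has infinitely many complex zeros, then $\mathcal J=\mathcal A_1(H-E)$.
\end{lemma}

\begin{proof}
Suppose first that $\psi$ has finitely many zeros. By \eqref{eq:order} and Hadamard's theorem, $\psi=P_0e^{-S}$ with real polynomials $P_0,S$, and the equation forces $\deg S=r+1$. The zeros of $\psi$ are simple, so $P_0$ and $P_0'-S'P_0$ are coprime. Hence there is a fixed $B=P_1+Q_1\partial$ with
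\begin{equation}\label{eq:B}
B\psi=e^{-S}.
\end{equation}
Write $A\psi=fe^{-S}$, where $\deg f\le CK$. Then $A-fB\in\mathcal J$. Since $e^{-S}\ge e^{-CK}$ on $[-R,R]$, the first classical estimate gives $|f|_R\le e^{CK}\|A\psi\|_2$. So $fB$ is the required representative.

Now suppose that $\psi$ has infinitely many zeros. On the sector
\[
\Sigma_j=\{j\pi/(r+1)\le\arg z\le(j+1)\pi/(r+1)\},
\]
both $y_j$ and $y_{j+1}$ obey \eqref{eq:sib}. They are independent, and each has finitely many zeros there. Hence, for some $j$, we have $\psi=y_++y_-$, where $y_\pm$ satisfy \eqref{eq:sib} on $\Sigma_j$ with the indicated signs. Fix an open disc $\mathbb D$ centered on the bisector of $\Sigma_j$, with closure inside the interior of $\Sigma_j\cap\{|\zeta|<1\}$. Fix also closed discs $\Delta_\pm\subset\mathbb D$ on which $\pm\operatorname{Re}\zeta^{r+1}>0$.

Let $P+Q\partial$ represent $A$ modulo $\mathcal A_1(H-E)$; we may assume it is nonzero. Put $T=bR$, with $b\ge1$ large, and normalize so that $|P|_T+T^r|Q|_T=1$. Define
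\[
f=P\psi+Q\psi',\qquad \epsilon=\sup_{|z|\le T}|f|,\qquad
F_\pm(\zeta)=\Bigl(P+Q\frac{y_\pm'}{y_\pm}\Bigr)(T\zeta).
\]
Until $b$ is chosen, all constants are independent of $b$. By \eqref{eq:sib}, $F_\pm$ are holomorphic and bounded by $C$ on $\mathbb D$. The identity
\[
f(T\zeta)=F_+(\zeta)y_+(T\zeta)+F_-(\zeta)y_-(T\zeta)
\]
and \eqref{eq:sib} give $|F_\pm|\le\epsilon+Ce^{-cT^{r+1}}$ on $\Delta_\pm$. By \eqref{eq:two}, both functions are at most $C(\epsilon+e^{-cT^{r+1}})^\omega$ on $\Delta_+$. Solving for $P$ and $Q$ gives
\[
|P(T\zeta)|+T^r|Q(T\zeta)|\le C(|F_+(\zeta)|+|F_-(\zeta)|).
\]
The first classical estimate now implies
\[
1\le C^K\bigl(\epsilon+e^{-cb^{r+1}K}\bigr)^\omega .
\]
Fixing $b$ large enough, we obtain $\epsilon\ge e^{-CK}$.

By \eqref{eq:order}, $|f|\le e^{CK}$ on $|z|\le3T$. A second use of \eqref{eq:two} gives $\sup_{[-T,T]}|f|\ge e^{-CK}$. Cauchy's estimate bounds $|f'|$ by $e^{CK}$ on $[-2T,2T]$, so $\|f\|_2\ge e^{-CK}$. As $|P|_R+|Q|_R\le1$, this proves the inequality. It also shows that no nonzero $P+Q\partial$ lies in $\mathcal J$.
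\end{proof}

\subsection{Gaps at finite order}

\begin{theorem}[Exponential lower bound]\label{thm:lower}
Let $d=1$ and $r\ge2$, and let $E$ be any eigenvalue. Fix a Hermitian $O\notin\mathbb C+\mathcal J+\mathcal J^\dagger$. There is $C$ such that, for every $K\ge r$ with $2K\ge\deg O$, there are $L^\pm\in\mathcal F_K(E)$ with
\[
L^\pm(O)=\langle\psi,O\psi\rangle\pm e^{-CK}.
\]
These functionals vanish on every retained element of $\mathcal J+\mathcal J^\dagger$.

At least one of $q,q^2,\dots,q^{2r-2}$ satisfies the hypothesis on $O$. All of them do if $\psi$ has infinitely many complex zeros, which is always the case when $r$ is even.
\end{theorem}

\begin{proof}
Choose a linear functional that vanishes on $\mathbb C+\mathcal J+\mathcal J^\dagger$ and equals $1$ on $O$. Its Hermitian part $\Lambda$ has the same properties. The value $\Lambda(A^\dagger A)$ depends only on the class of $A$ modulo $\mathcal J$. Lemmas~\ref{lem:formal} and~\ref{lem:rep} therefore give
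\[
|\Lambda(A^\dagger A)|\le e^{CK}\|A\psi\|_2^2\qquad(\deg A\le K).
\]
So $L^\pm(A)=\langle\psi,A\psi\rangle\pm e^{-CK}\Lambda(A)$ is normalized and nonnegative on the retained squares. It vanishes on $\mathcal J+\mathcal J^\dagger$, which contains all the linear relations in \eqref{eq:hier}.

If $\psi$ has infinitely many zeros, then $\mathcal J=\mathcal A_1(H-E)$. The free parameters in \eqref{eq:rec} then show that $q^j\notin\mathbb C+\mathcal J+\mathcal J^\dagger$ for $1\le j\le2r-2$.

Otherwise $\psi=P_0e^{-S}$, and square integrability forces $\deg S=r+1$ to be even. Here we follow the deformation of Ref.~\cite{ZK}. The real functionals $\mu$ on polynomials satisfying $\mu(f')=2\mu(S'f)$ form a space of dimension $r$. Extend them complex-linearly. The operator $\partial-S'$ is skew for the pairing $\mu(\bar fg)$, so
\[
\Lambda_\mu(A)=\mu(P_0\,e^{S}A\psi)
\]
is a formal functional. By \eqref{eq:B}, $\Lambda_\mu(B^\dagger fB)=\mu(f)$, so $\mu\mapsto\Lambda_\mu$ is injective. Since $r\ge2$, some nonzero $\Lambda_\mu$ vanishes at $1$. By \eqref{eq:rec}, it is nonzero on some $q^j$ with $1\le j\le2r-2$.
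\end{proof}

\section{Rate of convergence to the physical energy shell}\label{sec:upper}

\subsection{Polynomial hypotheses}

Let $d$ be arbitrary and put $\tau=1+|q|^2$. Our only algebraic condition is that, for some integer $N\ge0$ and some $v\in\mathbb R$,
\begin{equation}\label{eq:S}
\tau^N(V-v)\ \text{is a sum of squares of real polynomials}.
\end{equation}
The case $N=0$ is the first of the three hypotheses in Ref.~\cite{ZK}. Condition \eqref{eq:S} is automatic in two further cases.

If $d\le2$, it holds for every $V$ bounded below. This follows by homogenization from Scheiderer's theorem that a nonnegative ternary form becomes a sum of squares after multiplication by a power of $x^2+y^2+z^2$ \cite{Scheiderer}.

Reznick's theorem gives the same conclusion for positive definite forms in any number of variables \cite{Reznick}. If the leading form of $V$ is positive definite, choose $v$ and $\epsilon>0$ so that $V-v-\epsilon\tau^r$ has a positive definite homogenization. Then, for some $N$,
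\begin{equation}\label{eq:rez}
\tau^N(V-v-\epsilon\tau^r)\ \text{is a sum of squares},
\end{equation}
which implies \eqref{eq:S}.

When \eqref{eq:S} holds, set $\mathcal G_K(E)=\mathcal F_K(E)$. Otherwise take $N=0$, fix $v\le\inf V$, and let $\mathcal G_K(E)$ be the subset of $\mathcal F_K(E)$ satisfying the localizing constraint
\[
L((V-v)f^2)\ge0\qquad(f\in\mathbb R[q],\ \deg f\le K-r).
\]
Every physical state obeys this constraint. We shift $V$ and $E$ so that $v=0$. In both cases $V\ge0$, and every $L\in\mathcal G_K(E)$ satisfies
\begin{equation}\label{eq:P}
L(\tau^NVf^2)\ge0\qquad(f\in\mathbb R[q],\ \deg f\le K-N-r).
\end{equation}

Suppose $V$ is invariant under translation along a unit vector $e$. Then $[H,q_ep_e]=-\ii p_e^2$, so a feasible $L$ has $L(p_e^2)=0$. By Cauchy--Schwarz this contradicts $L([q_e,p_e])=\ii$. Thus $\mathcal F_K(E)$ is empty for all $K$ and $E$, in agreement with the absence of eigenvalues. Until Theorem~\ref{thm:main} we assume that there is no such direction.

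For finite tuples $F,G$ of real polynomials, $FG$ denotes the tuple of all products $F_iG_j$, and $\nabla F$ the tuple of all first derivatives. Let $\bq=(1,q_1,\dots,q_d)$. Let $\bv$ consist of $1$ and all $\partial^\alpha V$ with $|\alpha|\le2r$. The spectral part of the next lemma is well known (compare Refs.~\cite{Simon,HN}).

\begin{lemma}[Potentials without an invariant direction]\label{lem:gen}
For some $M\ge1$, every $q_j$ is a linear combination of entries of $\bv^M$. The operator $H$ has compact resolvent, and its eigenfunctions are Schwartz functions.
\end{lemma}

\begin{proof}
The algebra $\mathcal B$ generated by $\bv$ is stable under differentiation. Choose linear coordinates in which its linear forms are spanned by $q_1,\dots,q_m$. If $m<d$, then $V\notin\mathbb R[q_1,\dots,q_m]$, so there is $f\in\mathcal B\setminus\mathbb R[q_1,\dots,q_m]$ of least degree. All first derivatives of $f$ lie in $\mathbb R[q_1,\dots,q_m]$. Hence $\partial_i\partial_jf=0$ for $j>m$ and all $i$. Thus $f$ differs from an element of $\mathbb R[q_1,\dots,q_m]$ by a nonzero linear form in the other variables. This form lies in $\mathcal B$, a contradiction. So $\mathcal B=\mathbb R[q]$.

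In particular, $|\bv(z)|\to\infty$ as $|z|\to\infty$. The lowest Neumann eigenvalue of $-\frac12\Delta+V(z+\cdot)$ on the unit cube then tends to infinity. If not, Rellich's theorem would give a sequence $z_i\to\infty$ along which the normalized minimizers converge in $L^2$ to some $u\ne0$, and $V(z_i+\cdot)/|\bv(z_i)|$ converges to a nonzero polynomial $V_\infty\ge0$. This would force $\int V_\infty|u|^2=0$, which is impossible.

Summing over cubes gives $\langle u,Hu\rangle\ge\int\mu|u|^2$ for a function $\mu\ge0$ tending to infinity. So the resolvent is compact. For an eigenfunction $\psi$, Agmon's identity \cite{Agmon}
\[
\langle e^\phi\psi,(H-E)e^\phi\psi\rangle=\tfrac12\bigl\||\nabla\phi|e^\phi\psi\bigr\|_2^2,\qquad \phi=\min(|q|,t),
\]
gives $e^{|q|}\psi\in L^2$ as $t\to\infty$. Interior elliptic estimates on unit balls have polynomially growing constants, so $\psi$ is Schwartz.
\end{proof}

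\subsection{Uniform moment bounds}

Fix $L\in\mathcal G_K(E)$, with $K$ large and $E$ in a fixed compact interval. We write $\langle A\Omega,B\Omega\rangle=L(A^\dagger B)$ for $\deg A,\deg B\le K$. This is a semidefinite inner product; no representation of the algebra is assumed. The vector $A(H-E)\Omega$ is null whenever $\deg A\le K-2r$.

For a tuple $F$, set
\[
\|F\|^2=\sum_i\|F_i\Omega\|^2,\qquad [F]=\|F\|+\|\nabla F\|.
\]
By Cauchy--Schwarz, $k\mapsto\|G^kF\|$ is log-convex. For real $f$, the localization identity $2f(H-E)f=f^2(H-E)+(H-E)f^2+|\nabla f|^2$ gives
\begin{equation}\label{eq:ims}
\sum_j\|p_jf\Omega\|^2+2L((V-E)f^2)=\|\nabla f\|^2\qquad(\deg f\le K-r).
\end{equation}

\begin{lemma}[Position moments]\label{lem:pos}
There is $\nu\in(0,1)$, depending only on $V$, such that
\[
\|\bq^k\|=L(\tau^k)^{1/2}\le(Ck^\nu)^k\qquad(1\le k\le K-C).
\]
If the leading form of $V$ is positive definite, one may take $\nu=1/(r+1)$.
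\end{lemma}

\begin{proof}
All tuples below have degree at most $k+C$. Let $F$ contain $\bq^N$ as a factor. By \eqref{eq:P}, $L(V|F|^2)\ge0$, so \eqref{eq:ims} gives
\begin{equation}\label{eq:cacc}
\sum_{i,j}\|p_jF_i\Omega\|^2+L(V|F|^2)\le C[F]^2 .
\end{equation}
Apply this to $F$ and to $VF$. Cauchy--Schwarz for the form \eqref{eq:P} yields
\begin{equation}\label{eq:start}
\|VF\|^2\le L(V|F|^2)^{1/2}L(V|VF|^2)^{1/2}\le C[F]\,[\bv F].
\end{equation}

Let $h$ be an entry of $\bv$, and put $h'=\partial_jh$ and $h''=\partial_j^2h$. Since $h'=\ii[p_j,h]$, for $u=F_i\Omega$ we have
\[
\|h'u\|^2=\ii\langle p_jh'u,hu\rangle-\ii\langle hu,(p_jh'+\ii h'')u\rangle .
\]
Summing over $i$ and applying \eqref{eq:cacc} to $h'F$ gives $\|h'F\|^2\le C\|hF\|\,[\bv F]$. Start from \eqref{eq:start} and iterate this inequality at most $2r$ times. Since $[F]\le[\bv F]$, we obtain
\begin{equation}\label{eq:kohn}
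\|\bv F\|\le C[F]^\delta[\bv F]^{1-\delta},\qquad\delta=2^{-2r-1}.
\end{equation}

Put $n_k=\|\bq^k\bv^M\|$, $n_k'=\|\bq^k\bv^{M-1}\|$ and $t_k=n_k/n_{k-1}$. Then $n_k\ge1$, and $t_k$ is nondecreasing by log-convexity. Lemma~\ref{lem:gen} gives $\|\bq^k\|\le Cn_{k-1}$. Log-convexity in the power of $\bv$ then gives
\[
n_k'\le n_k^{1-1/M}\|\bq^k\|^{1/M}\le Cn_kt_k^{-1/M}.
\]
For $k\ge N+2$, take $F=\bq^k\bv^{M-1}$ in \eqref{eq:kohn}. The Leibniz rule yields
\[
n_k\le C(n_k'+kn_{k-1}')^\delta(n_k+kn_{k-1})^{1-\delta}
\le Ct_{k-1}^{-\delta/M}(n_k+kn_{k-1}).
\]
Hence $t_{k-1}^{\delta/M}\le C(1+k/t_{k-1})$. With $\nu=(1+\delta/M)^{-1}$, it follows that $t_k\le Ck^\nu$, and monotonicity extends this to all $k\ge1$.

It remains to bound $n_0$. With $m=2rM$,
\[
n_0^2\le C\|\bq^m\|^2\le C\|\bq^{2m}\|\le Cn_{2m}\le Cn_0 .
\]
Thus $n_0\le C$ and $\|\bq^k\|\le n_k\le(Ck^\nu)^k$.

For a positive definite leading form, put $m_k=L(\tau^k)$. Apply \eqref{eq:ims} to the entries of $\bq^k$, $k\ge N+1$, and use \eqref{eq:rez}. This gives $m_{k+r}\le C(m_k+k^2m_{k-1})$, an analogue of the position recursion of Ref.~\cite{ZK}. The ratios $s_k=m_k/m_{k-1}$ are nondecreasing, a fact also exploited in Ref.~\cite{BGM}. Therefore $s_k^{r+1}\le C(s_k+k^2)$, so $s_k\le Ck^{2/(r+1)}$. Since $m_0=1$, the claim follows.
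\end{proof}

\begin{lemma}[Momentum moments]\label{lem:mom}
Let $w\in\mathbb R[q]$ and $k\ge1$, with $\deg w+(r+1)k\le K-C$. Let $X\ge1$ and $Y\ge\max(X^r,k/X)$. Suppose that
\begin{equation}\label{eq:hyp}
\|q^\alpha(\partial^\gamma w)\Omega\|\le BX^{|\alpha|}Y^{|\gamma|}\qquad(|\alpha|/r+|\gamma|\le k+1).
\end{equation}
Then $\|p^\beta w\Omega\|\le B(CY)^{|\beta|}$ for $|\beta|\le k$.
\end{lemma}

\begin{proof}
Assign to a term $f=q^\alpha\partial^\gamma w$ the weight $|\alpha|/r+|\gamma|$ and the size $X^{|\alpha|}Y^{|\gamma|}$. Sizes of linear combinations are added with the absolute values of the coefficients. Within the range of \eqref{eq:hyp}, differentiation raises the weight by at most one and multiplies the size by at most $|\alpha|/X+Y\le CY$. Multiplication by $V-E$ raises the weight by at most two and multiplies the size by at most $CY^2$.

We show by induction on $|\beta|$ that
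\[
\|p^\beta f\Omega\|\le B(C_1Y)^{|\beta|}\operatorname{size}(f)
\qquad\text{when }|\beta|+\operatorname{weight}(f)\le k .
\]
For $|\beta|\le1$ this follows from \eqref{eq:hyp} and \eqref{eq:ims}. For $|\beta|\ge2$ write $p^\beta=p_ip_jp^{\beta'}$. Since $\sum_{i,j}\|p_ip_ju\|^2=\||p|^2u\|^2$, it suffices to bound $p^{\beta'}|p|^2f\Omega$. Up to a null vector, this equals
\[
p^{\beta'}\Bigl(2(E-V)f+\Delta f-2\ii\sum_lp_l(\partial_lf)\Bigr)\Omega .
\]
By induction its norm is at most $B(C_1Y)^{|\beta|-2}(C+CC_1)Y^2\operatorname{size}(f)$. Choose $C_1$ so that $C+CC_1\le C_1^2$.
\end{proof}

We have $|L(q^\alpha p^\beta)|\le\|q^\alpha\Omega\|\,\|p^\beta\Omega\|$. The two lemmas, with $w=1$, therefore bound every fixed moment uniformly for large $K$.

\subsection{Localization}

Reconstruction will require the product of the position and momentum scales at order $k$ to be comparable to $k$. The preceding lemmas give this when $\nu=1/(r+1)$. In general we first multiply $\Omega$ by a polynomial cutoff. Put $\theta=1/(r+1)$.

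\begin{lemma}[Polynomial cutoff]\label{lem:cut}
For a sufficiently small constant $c_0>0$, set $n=\lfloor c_0K^{(1-\nu)/3}\rfloor$ and $\ell=n^\theta$. There is $w\in\mathbb R[q]$, of degree at most $K/2$, such that
\begin{equation}\label{eq:w1}
\|(w-1)\Omega\|\le Ce^{-c\sqrt\ell}
\end{equation}
and, for $n^{1-\theta}\le k\le4n$ and $|\alpha|\le k$,
\begin{equation}\label{eq:w2}
\|q^\alpha w\Omega\|\le C\bigl(C\ell(k/n)^\theta\bigr)^{|\alpha|},\qquad
\|p^\alpha w\Omega\|\le C\bigl(C(n/\ell)(k/n)^\theta\bigr)^{|\alpha|}.
\end{equation}
If the leading form of $V$ is positive definite, \eqref{eq:w2} holds with $w=1$ and $n=\lfloor c_0K\rfloor$.
\end{lemma}

\begin{proof}
For the last assertion, apply Lemmas~\ref{lem:pos} and~\ref{lem:mom} with $X=C_1k^\theta$ and $Y=C_1^rk^{1-\theta}$.

In general, Gaussian quadrature provides probability measures $\mu_j$ on $\mathbb R$ that represent $L$ on polynomials in $q_j$ of degree at most $2K-1$ \cite[Chap.~9]{Schm}. Put $h=2^d$. Repeated Cauchy--Schwarz gives
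\begin{equation}\label{eq:holder}
\|f_1(q_1)\cdots f_d(q_d)\Omega\|\le\prod_j\|f_j\|_{L^h(\mu_j)}
\end{equation}
for real polynomials with $h\sum_j\deg f_j\le K$. By Lemma~\ref{lem:pos},
\begin{equation}\label{eq:Lh}
\|s^i\|_{L^h(\mu_j)}\le(Ci^\nu)^i\qquad(1\le i\le cK).
\end{equation}

Let $\lambda=n/\ell^2\in[1,n]$ and $R=\sqrt\ell$. Let $\varphi$ be the convolution of $\mathbf 1_{[-R,R]}$ with $g(s)=\sqrt{\lambda/\pi}\,e^{-\lambda s^2}$. Cauchy's estimate on circles of radius $\sqrt{j/\lambda}$ gives $|g^{(j)}(s)|\le(C\lambda j)^{j/2}\sqrt\lambda\,e^{-\lambda s^2/2}$. Hence
\begin{equation}\label{eq:phi}
|s^i\varphi^{(j)}(s)|\le C^{1+i+j}\bigl(R+\sqrt{i/\lambda}\bigr)^i(\lambda j)^{j/2}.
\end{equation}
Moreover $0\le\varphi\le1$, and $1-\varphi\le2e^{-R^2/4}$ on $|s|\le R/2$. Markov's inequality and \eqref{eq:Lh} give $\mu_j(|s|>R/2)\le Ce^{-cR}$. Therefore
\begin{equation}\label{eq:flat}
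\|1-\varphi\|_{L^h(\mu_j)}\le Ce^{-cR}.
\end{equation}

Write $\varphi(s)=\int\hat\varphi(\xi)e^{\ii\xi s}d\xi$. The function $\hat\varphi$ is real and even, and $|\hat\varphi(\xi)|\le Re^{-\xi^2/(4n)}$. With $m=\lceil n^{3/(1-\nu)}\rceil$, define the real polynomials
\[
w_0(s)=\int_{|\xi|\le n^2}\hat\varphi(\xi)\sum_{l=0}^m\frac{(\ii\xi s)^l}{l!}\,d\xi,\qquad w=\prod_jw_0(q_j).
\]
The ratio $m/K$ is as small as we wish if $c_0$ is small, so all degree conditions hold. For large $n$ and $j\le5n$, Taylor's formula gives
\[
|w_0^{(j)}(s)-\varphi^{(j)}(s)|\le e^{-n^3/5}+2Rn^{2+2j}\frac{(n^2|s|)^{m+1-j}}{(m+1-j)!}.
\]
Multiply by $|s|^i$, $i\le5rn$, and use \eqref{eq:Lh}. Since $n^2m^{\nu-1}\le1/n$, for each of the measures $\mu=\mu_1,\dots,\mu_d$ we get
\begin{equation}\label{eq:approx}
\|s^i(w_0-\varphi)^{(j)}\|_{L^h(\mu)}\le e^{Cn\log n}\bigl(e^{-n^3/5}+(C/n)^{m/2}\bigr)\le e^{-n}.
\end{equation}
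Write $w-1$ as a telescoping sum. Then \eqref{eq:holder}, \eqref{eq:flat} and \eqref{eq:approx} give \eqref{eq:w1}.

For $k\ge n^{1-\theta}$ we have $R\le\sqrt{k/\lambda}=\ell\sqrt{k/n}$. By \eqref{eq:holder}, \eqref{eq:phi} and \eqref{eq:approx}, hypothesis \eqref{eq:hyp} holds with $B=C$ and
\[
X=C_1\ell\sqrt{k/n},\qquad Y=C_2(n/\ell)\sqrt{k/n}.
\]
Since $\ell^r=n/\ell$ and $k\le4n$, a large $C_2$ ensures $Y\ge\max(X^r,k/X)$. Lemma~\ref{lem:mom} and $\theta\le1/2$ now give \eqref{eq:w2}.
\end{proof}

\subsection{Reconstruction and convergence}

The next statement involves no Hamiltonian. We write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm.

\begin{proposition}[Reconstruction at finite order]\label{prop:rec}
Fix $D\in\mathbb N$, $b\ge1$ and $0<\theta\le1/2$. There is $c>0$ such that the following holds for all large $n$. Put $\sigma_k=\sqrt n\,(k/n)^\theta$. Let $L$ be a Hermitian functional on $\mathcal A_{d,\le8n}$, nonnegative on Hermitian squares, with
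\begin{equation}\label{eq:M}
\|q^\alpha\Omega\|,\ \|p^\alpha\Omega\|\le b(b\sigma_k)^{|\alpha|}\qquad(|\alpha|\le k,\ \ n^{1-\theta}\le k\le4n).
\end{equation}
Then there is a positive finite-rank operator $\rho$ on $L^2(\mathbb R^d)$, with range in the Schwartz space, such that $|L(A)-\Tr(\rho A)|\le e^{-cn}$ for every monomial $A$ of degree at most $D$.
\end{proposition}

\begin{proof}
\emph{Words.} Let $A$ be a word of length $j\le k$ in the generators, where $n^{1-\theta}\le k\le2n$. Move all positions to the left in $A^\dagger A$. By Wick's theorem, at most $(2j)^{2m}/m!$ terms have $m$ contractions. By \eqref{eq:M} and Cauchy--Schwarz,
\[
L(A^\dagger A)\le b^2(b\sigma_{2k})^{2j}\exp(4j^2/\sigma_{2k}^2).
\]
Since $\sigma_{2k}^2\ge k/2$, this gives
\begin{equation}\label{eq:word}
\|A\Omega\|\le C(C\sigma_k)^j .
\end{equation}
The same bound holds for words in $a_j=(q_j+\ii p_j)/\sqrt2$ and $a_j^\dagger$.

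\emph{Approximate Weyl relations.} For $\zeta\in\mathbb C^d$ let $Z(\zeta)=\zeta\cdot a^\dagger-\bar\zeta\cdot a$. Let $W(\zeta)=e^{Z(\zeta)}$ be the displacement operator on $L^2(\mathbb R^d)$, and put $W_n(\zeta)=\sum_{j\le n}Z(\zeta)^j/j!$. Define
\[
G(\zeta)=\sum_{|\alpha|,|\beta|\le2n}\frac{\zeta^\alpha(-\bar\zeta)^\beta}{\alpha!\,\beta!}L(a^{\dagger\alpha}a^\beta),\qquad
\chi_\gamma=e^{-|\zeta|^2/2}(-\partial_{\bar\zeta})^\gamma G .
\]
We claim that there is a constant $\delta\in(0,1)$ such that, for $|\zeta|,|\eta|\le\delta\sqrt n$ and $|\gamma|\le n$,
\begin{equation}\label{eq:weyl}
\bigl|\langle W_n(\zeta)\Omega,W_n(\eta)a^\gamma\Omega\rangle-e^{\ii\operatorname{Im}(\bar\zeta\cdot\eta)}\chi_\gamma(\eta-\zeta)\bigr|\le e^{-n}n^{|\gamma|/2}.
\end{equation}
Replace $\zeta,\eta$ by $s\zeta,s\eta$ with $s$ real. Both terms extend to entire functions of $s$. Their Taylor coefficients agree through order $n$, because
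\[
W(-\zeta)W(\eta)=e^{\ii\operatorname{Im}(\bar\zeta\cdot\eta)}W(\eta-\zeta),\qquad
W(\zeta)=e^{-|\zeta|^2/2}e^{\zeta\cdot a^\dagger}e^{-\bar\zeta\cdot a}
\]
hold as identities of formal power series over $\mathcal A_d$. By \eqref{eq:word} with $k=2n$, both terms are at most $e^{Cn}n^{|\gamma|/2}$ on $|s|=1/\delta$, with $C$ independent of $\delta$. The Schwarz lemma bounds their difference at $s=1$ by $\delta^ne^{Cn}n^{|\gamma|/2}$. This proves the claim, and we now fix $\delta$.

Taking $\eta=\zeta$ and $\gamma=0$ in \eqref{eq:weyl} gives $\|W_n(\zeta)\Omega\|\le C$. Next take $\eta=0$, and use \eqref{eq:word} and $(n/k)^k\le e^n$. For $n^{1-\theta}\le k\le n$ we obtain
\begin{equation}\label{eq:chi}
|\chi_\gamma(\zeta)|\le C(C\sigma_k)^{|\gamma|}\qquad(|\gamma|\le k,\ |\zeta|\le\delta\sqrt n).
\end{equation}

\emph{An operator with the same moments.} Let $m=\lfloor\delta^2n/1024\rfloor$ and $k=\lfloor tn\rfloor$, where $t>0$ is a small constant to be chosen. Convolve the indicator of the ball of radius $3\delta\sqrt n/4$ with $k$ copies of a radial mollifier of radius $\delta\sqrt n/(4k)$. The result $\phi$ is smooth and even, equals $1$ for $|\zeta|\le\delta\sqrt n/2$, and vanishes for $|\zeta|\ge\delta\sqrt n$. Its derivatives of order $j\le k$ are bounded by $(Ck/\sqrt n)^j\le(C\sigma_k)^j$. Set
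\[
\rho_0=\pi^{-d}\int\phi(\zeta)\chi_0(\zeta)W(-\zeta)\,d^{2d}\zeta .
\]
This operator is Hermitian and has a Schwartz kernel. The inversion and Plancherel formulas \cite{CG} give $\Tr(\rho_0W(\zeta))=\phi\chi_0(\zeta)$ and
\[
\|T\|_{\rm HS}^2=\pi^{-d}\int|\Tr(TW(\zeta))|^2d^{2d}\zeta .
\]
Differentiation at $\zeta=0$ shows that $\Tr(\rho_0A)=L(A)$ for $\deg A\le2n$.

We also have $\Tr(a^\beta\rho_0W(\zeta))=e^{-|\zeta|^2/2}(-\partial_{\bar\zeta})^\beta(\phi G)$. The Leibniz rule and \eqref{eq:chi} give
\[
\|a^\beta\rho_0\|_{\rm HS}\le Cn^{d/2}(C\sigma_k)^k\qquad(|\beta|=k),
\]
with $C$ independent of $t$. Let $\mathsf N=\sum_ja_j^\dagger a_j$, and let $\Pi$ be the projection onto $\mathsf N\le m$. If $k\le m/2$, then on the range of $1-\Pi$,
\[
\sum_{|\beta|=k}\frac{k!}{\beta!}a^{\dagger\beta}a^\beta=\mathsf N(\mathsf N-1)\cdots(\mathsf N-k+1)\ge(\mathsf N/2)^k .
\]
For each fixed $s\ge0$ it follows that
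\[
\|(\mathsf N+1)^s(1-\Pi)\rho_0\|_{\rm HS}\le n^{C}\bigl(C\sigma_k/\sqrt m\bigr)^k\le e^{-cn},
\]
once $t$ is small enough and $n$ is large, because $\sigma_k/\sqrt m\le Ct^\theta$. For $\deg A\le D$ and $s$ large, $A(\mathsf N+1)^{-s}$ is Hilbert--Schmidt and $\|A\Pi\|_{\rm HS}\le n^C$. The decomposition $\rho_0-\Pi\rho_0\Pi=(1-\Pi)\rho_0+\Pi\rho_0(1-\Pi)$ now gives
\begin{equation}\label{eq:trunc}
|L(A)-\Tr(\Pi\rho_0\Pi A)|\le e^{-cn}.
\end{equation}

\emph{Positivity.} Let $u$ be a unit vector in the range of $\Pi$, and put $f(\zeta)=\pi^{-d}\langle u,W(-\zeta)u\rangle$. Then $|u\rangle\langle u|=\int f(\zeta)W(\zeta)\,d^{2d}\zeta$. Since this operator is a projection,
\begin{equation}\label{eq:double}
\langle u,\rho_0u\rangle=\iint\overline{f(\zeta)}f(\eta)\,e^{\ii\operatorname{Im}(\bar\zeta\cdot\eta)}(\phi\chi_0)(\eta-\zeta)\,d^{2d}\zeta\,d^{2d}\eta .
\end{equation}
Normal ordering and $\|\bar\zeta\cdot a\,\Pi\|\le|\zeta|\sqrt m$ give
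\[
|f(\zeta)|\le\min\bigl(1,e^{-|\zeta|^2/2+2|\zeta|\sqrt m}\bigr).
\]
Let $\mathbb B$ be the ball of radius $\delta\sqrt n/4\ge8\sqrt m$. Outside $\mathbb B$ we have $|f|\le e^{-|\zeta|^2/4}$, and in total $\|f\|_1\le Cn^d$. As $|\phi\chi_0|\le C$, restricting \eqref{eq:double} to $\mathbb B\times\mathbb B$ changes it by at most $e^{-cn}$. There $\phi(\eta-\zeta)=1$. By \eqref{eq:weyl}, the restricted integral differs by at most $e^{-n}\|f\|_1^2$ from
\[
\Bigl\|\int_{\mathbb B}f(\zeta)W_n(\zeta)\Omega\,d^{2d}\zeta\Bigr\|^2\ge0 .
\]
Hence $\rho=\Pi\rho_0\Pi+e^{-cn}\Pi$ is positive for some $c>0$. Since $|\Tr(\Pi A)|\le n^C$, the result follows from \eqref{eq:trunc} after decreasing $c$.
\end{proof}

\begin{theorem}[Convergence with a rate]\label{thm:main}
Let $V$ be a nonconstant real polynomial on $\mathbb R^d$ that is bounded below. There is $\kappa\in(0,1]$ with the following property. For each $D\in\mathbb N$ and each compact interval $I$, there are $c>0$ and $K_0$ such that, whenever $K\ge K_0$, $E\in I$ and $L\in\mathcal G_K(E)$,
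\begin{equation}\label{eq:main}
|E-E'|+\max_{|\alpha|+|\beta|\le D}\bigl|L(q^\alpha p^\beta)-\Tr(\rho\,q^\alpha p^\beta)\bigr|\le e^{-cK^\kappa}
\end{equation}
for some eigenvalue $E'$ of $H$ and some density operator $\rho$ supported on $\ker(H-E')$. If $E$ is an eigenvalue, then $E'=E$.

Under \eqref{eq:S}, this holds for the unmodified hierarchy $\mathcal G_K(E)=\mathcal F_K(E)$. If the leading form of $V$ is positive definite, then \eqref{eq:S} holds and one may take $\kappa=1$.
\end{theorem}

\begin{proof}
If $V$ has an invariant direction, the feasible sets are empty. Otherwise take $n,\ell,w$ from Lemma~\ref{lem:cut}, and put $L'(A)=L(wAw)$. This functional is defined on $\mathcal A_{d,\le8n}$ and is nonnegative on squares. By \eqref{eq:w2}, it satisfies \eqref{eq:M} for the canonical variables $(\sqrt n/\ell)q$ and $(\ell/\sqrt n)p$. This change of variables is a unitary dilation, and it rescales monomials of fixed degree by powers of $n$.

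Proposition~\ref{prop:rec} therefore gives a positive finite-rank $\rho_1$, with Schwartz range, such that $|L'(A)-\Tr(\rho_1A)|\le e^{-cn}$ for monomials of degree at most $D'=\max(2D,4r)$. For these monomials, \eqref{eq:w1}, \eqref{eq:w2} and the uniform bounds on fixed moments give
\[
|L'(A)-L(A)|\le\|(w-1)\Omega\|\bigl(\|Aw\Omega\|+\|A^\dagger\Omega\|\bigr)\le n^Ce^{-c\sqrt\ell}.
\]
This error is absent when $w=1$. Consequently,
\begin{equation}\label{eq:rho1}
|L(A)-\Tr(\rho_1A)|\le\epsilon:=e^{-cK^\kappa}\qquad(\deg A\le D'),
\end{equation}
with $\kappa=\theta(1-\nu)/6$ in general and $\kappa=1$ for a positive definite leading form.

Since $L(1)=1$ and $L((H-E)^2)=0$, we have $|\Tr\rho_1-1|\le\epsilon$ and $\|(H-E)\rho_1^{1/2}\|_{\rm HS}^2\le C\epsilon$. By Lemma~\ref{lem:gen} the spectrum is discrete, so some eigenvalue $E'$ satisfies $|E-E'|\le C\sqrt\epsilon$. Only finitely many eigenvalues lie near $I$. For large $K$, all the others are thus at distance at least $c$ from $E$.

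Let $P$ be the projection onto $\ker(H-E')$. The spectral theorem gives $\|(1-P)\rho_1^{1/2}\|_{\rm HS}\le C\sqrt\epsilon$. For a monomial $A$ of degree at most $D$,
\[
|\Tr(\rho_1A)-\Tr(P\rho_1PA)|\le\|(1-P)\rho_1^{1/2}\|_{\rm HS}\bigl(\|A\rho_1^{1/2}\|_{\rm HS}+\|A^\dagger P\rho_1^{1/2}\|_{\rm HS}\bigr).
\]
The first norm in parentheses is bounded by \eqref{eq:rho1} and $L(A^\dagger A)\le C$. The second is bounded because $P$ has finite rank and Schwartz range. The difference is therefore at most $C\sqrt\epsilon$. Take $\rho=P\rho_1P/\Tr(P\rho_1P)$ and decrease $c$.
\end{proof}

The density operators on an eigenspace form a compact set. Hence every sequence $L_K\in\mathcal G_K(E)$ has a subsequence converging moment by moment to one of them, which recovers the reconstruction theorem of Ref.~\cite{ZK}. The estimate also gives an exclusion level. An energy $E\in I$ at small distance $\Delta>0$ from the spectrum is infeasible once $K\ge C(\log(1/\Delta))^{1/\kappa}$.

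\subsection{Application to oscillators and flat valleys}

\begin{corollary}[Sharp rate]\label{cor:sharp}
Let $d=1$ and $r\ge2$, let $E$ be any eigenvalue, and let $O$ be as in Theorem~\ref{thm:lower}. For all large $K$, both
\[
\sup_{L\in\mathcal F_K(E)}L(O)-\langle\psi,O\psi\rangle
\qquad\text{and}\qquad
\langle\psi,O\psi\rangle-\inf_{L\in\mathcal F_K(E)}L(O)
\]
lie between $e^{-CK}$ and $e^{-cK}$.
\end{corollary}

\begin{proof}
The eigenvalue is simple and the leading form is positive definite. Combine Theorems~\ref{thm:lower} and~\ref{thm:main}.
\end{proof}

The corollary applies to $O=q^2$ at every level of every quartic oscillator or double well. It also applies to $O=q^2$ at the three solvable levels of the sextic in Ref.~\cite{ZK}, since the deformation constructed there shows that $q^2\notin\mathbb C+\mathcal J+\mathcal J^\dagger$. For $r=1$, by contrast, \eqref{eq:rec} determines all moments from $L(1)=1$. So in one dimension the harmonic oscillator is the only potential for which every observable becomes exact at finite order.

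The exponent $\kappa=1$ is optimal in every dimension. Take a sum of $d$ identical anharmonic oscillators at its ground-state energy, and tensor $L^\pm$ with the physical ground state in the other variables. The linear relations persist, and the moment matrix is a principal submatrix of a tensor product of positive semidefinite matrices.

Each hypothesis of Ref.~\cite{ZK} fails for some potential covered by Theorem~\ref{thm:main} without the localizing constraint.
\begin{itemize}
\item A positive definite form $V$ that is not a sum of squares violates the lower-bound certificate. Its hierarchy converges exponentially.
\item The potential $q_1^2q_2^2$ violates confinement, as do the Yang--Mills potentials $-\sum_{i<j}\Tr[X_i,X_j]^2$ for traceless Hermitian matrices of fixed size. They satisfy \eqref{eq:S} with $N=0$.
\item The potential $q_1^2+q_2^2+q_1^6q_2^2$ violates derivative domination along $q_2=0$. It also satisfies \eqref{eq:S} with $N=0$.
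\end{itemize}

\section{Discussion}\label{sec:disc}

For one-dimensional anharmonic oscillators, the error of the eigenstate bootstrap is exponential in the level, from above and from below. Quasi-exact solvability plays no role in either bound. In higher dimensions, neither classical confinement nor control of the derivatives of $V$ is needed for convergence, because the eigenstate relations themselves bound the position moments.

We have not matched the constants $c$ and $C$ in Corollary~\ref{cor:sharp}, and we do not give their numerical values. For degenerate leading forms, the exponent $\kappa$ produced by the proof is small, and we do not claim it is optimal. Our estimates use mixed position and momentum moments, so they do not address hierarchies that retain only a position Hankel matrix.

Lemmas~\ref{lem:pos} and~\ref{lem:mom} give, under \eqref{eq:S}, uniform momentum bounds of the kind conjectured in Ref.~\cite{Keren}, though not in the full range of degrees proposed there. For $d\ge3$, we do not know whether the unmodified hierarchy converges when \eqref{eq:S} fails. Theorem~\ref{thm:main} shows that any such failure is removed by the single localizing matrix for $V-v$.

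\end{document}
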